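\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}

\newcommand{\C}{\mathfrak C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\Strat}{\mathrm{Strat}}
\newcommand{\Cat}{\text{-}\mathrm{Cat}}
\newcommand{\scl}{\mathrm{sc}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hMap}{hMap}

\begin{document}

\title{Mapping objects in complicial sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the mapping objects of a weak complicial set agree with those of its rigidification. From this we deduce the coherence theorem proposed by Verity. We also prove that, for every $0\le n\le\infty$, the homotopy coherent nerve is a Quillen equivalence between categories enriched in saturated $n$-complicial sets and a model for saturated $(n+1)$-complicial sets. The case $n=0$ is the equivalence between simplicial categories and quasi-categories.
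\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A (weak) complicial set is a simplicial set in which certain simplices are declared \emph{thin}, subject to horn-filling conditions \cite{V1}. One regards an $m$-simplex as an $m$-morphism and a thin simplex as an invertible one. Quasi-categories correspond to the case in which everything above dimension one is thin.

Dugger and Spivak \cite{DS2} give direct proofs of two theorems of Lurie \cite{L1} about a quasi-category $X$. The first says that the mapping spaces of $X$ agree with those of its rigidification $\C(X)$. The second says that $\C$ and the homotopy coherent nerve $N$ form a Quillen equivalence with simplicial categories. Our aim is to prove both theorems without assuming that any higher morphisms are invertible.

The nerve needed for this was constructed by Verity \cite{V2}. It is defined on \emph{Gray-categories}, meaning categories enriched in complicial sets under the cartesian product. In the introduction to \cite{V2} he proposes a coherence theorem: under a suitable repletion condition on thin simplices, every complicial set should be homotopy equivalent to the nerve of a Gray-category whose hom-objects satisfy the same condition.

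We now state the results; full definitions are in Sections~\ref{se:back} and~\ref{se:rigid}. For vertices $a,b$ of a complicial set $X$ there is a complicial set $\Hom_X(a,b)$, which generalizes the mapping space $\Hom^R_X(a,b)$ of \cite{L1,DS2}. There is also a stratified version of $\C$, and of Lurie's functor $Q$.

\begin{thm}\label{th:1}
For every complicial set $X$ and all vertices $a,b$, there are natural weak equivalences of stratified sets
\[ \Hom_X(a,b)\longleftarrow Q\Hom_X(a,b)\longrightarrow \C(X)(a,b). \]
\end{thm}

A \emph{marked Gray-category} $(D,W)$ is a Gray-category $D$ together with a subgroupoid $W$ of its homotopy category that contains all the objects. In the nerve $N(D,W)$ an edge is thin when its class lies in $W$. Verity's nerve is $N(D,\Iso)$, where $\Iso$ consists of all isomorphisms. Call a complicial set \emph{replete} if its thin edges satisfy the two-out-of-six property.

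\begin{thm}\label{th:2}
The nerve is an equivalence between the homotopy theory of marked Gray-categories and that of all complicial sets. A complicial set $X$ is homotopy equivalent to $N(D,\Iso)$ for some Gray-category $D$ if and only if $X$ is replete. In that case $X$ is saturated if and only if the hom-objects of $D$ are.
\end{thm}

This proves the coherence theorem, identifies the exact hypothesis it needs, and describes what happens without that hypothesis.

Let $\cS_n$ be the model category of saturated $n$-complicial sets. To obtain an adjunction we leave edges unmarked, as one does for quasi-categories. A stratified set is \emph{scaled} if all its thin edges are degenerate. We will see that $\cS_n$ restricts to a model structure $\cS_n^\scl$ on scaled sets when $n\ge1$.

\begin{thm}\label{th:3}
For every $0\le n\le\infty$ the adjunction
\[ \C\colon \cS^\scl_{n+1}\rightleftarrows \cS_n\Cat\colon N \]
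is a Quillen equivalence, and so is the inclusion $\cS_{n+1}^\scl\to\cS_{n+1}$. Here $\infty+1=\infty$.
\end{thm}

For $n=0$ the fibrant objects on the two sides are quasi-categories and locally Kan simplicial categories, and $N$ is the usual coherent nerve. We actually prove the theorem with $\cS_n$ replaced by any cartesian localization of Verity's model structure (Theorem~\ref{th:general}).

\subsection{The method}
The argument in \cite{DS2} rests on the contractibility of the mapping space across a necklace. In our setting that mapping object is a product of directed cubes, and it is not contractible. Instead, for each vertex $a$ we build an anodyne extension $X\to G(X,a)$ in which every simplex of $\C(X)(a,b)$ is realized by a simplex of a mapping object. If $X$ is complicial it is a retract of $G(X,a)$, and a retraction gives a map $\C(X)(a,b)\to\Hom_X(a,b)$. This map turns out to be inverse to the comparison in Theorem~\ref{th:1}. Thinness is controlled throughout by one formula, which attaches to each simplex of $\C(X)$ a finite list of simplices of $X$, its \emph{atoms}.

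\subsection{Relation with earlier work}
The case $n=0$ of Theorem~\ref{th:3} is in \cite{L1,DS2}. The case $n=1$ is in essence Lurie's theorem on scaled simplicial sets \cite{L2}, combined with the comparison of Gagna, Harpaz and Lanari \cite{GHL}. We have not found a proof for $n\ge2$, or of Verity's coherence theorem, in the literature. Coherent nerves are known to be Quillen equivalences for models of a different shape, by Gindi \cite{G} and by Moser, Rasekh and Rovelli \cite{MRR}.

The closest result is Loubaton's theorem \cite{Lo} that saturated $n$-complicial sets model $(\infty,n)$-categories; see \cite{ORW} for $n=\infty$. It implies that the two sides of Theorem~\ref{th:3} are abstractly equivalent. His proof passes through Segal precategories and a criterion for recognizing equivalences on globes, and that criterion suggests another route to Theorem~\ref{th:3}. We use none of this, so for finite $n$ we obtain an independent proof of his theorem (Corollary~\ref{co:model}).

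Several ingredients have precedents. The necklace description of $\C$ is from \cite{DS1}, and our overall plan follows \cite{DS2}. That nerves of Gray-categories are complicial is the main theorem of \cite{V2}; we prove the relative form that we need. A criterion like Proposition~\ref{pr:DK} appears in \cite[\S2.4.2]{Lo}. Presenting anodyne maps by pairings is a standard technique, formalized by Moss \cite{M}. The construction $G(X,a)$ is related to Lurie's straightening, and its role resembles that of the coherent families of composites in \cite{DKLS,DKM}.

\subsection{Organization of the paper}
Section~\ref{se:back} contains the background, and Section~\ref{se:rigid} sets up rigidification and the nerve. Theorem~\ref{th:1} is proved in Section~\ref{se:compare}. Sections~\ref{se:DK} and~\ref{se:Quillen} prove Theorems~\ref{th:2} and~\ref{th:3}. Two combinatorial proofs from Section~\ref{se:rigid} are postponed to Section~\ref{se:left}.

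\subsection{Notation and terminology}
We write $[i,j]=\{i,\dots,j\}$ and $[m]=[0,m]$. For a subset $S$ of an ordered set, $S^{<q}$ is the set of elements of $S$ below $q$. Simplices of subcomplexes of $\Delta^m$ are named by their lists of vertices. Unless another model structure is mentioned, homotopical terms refer to the structure $\cS$ of Theorem~\ref{th:known}.

\section{A short account of complicial sets}\label{se:back}

This section records the published results we rely on, together with some elementary consequences.

\subsection{Stratified sets}
A \emph{stratified set} is a simplicial set with a collection of \emph{thin} simplices of positive dimension that includes the degenerate ones. Maps preserve thin simplices, and the resulting category is $\Strat$. An inclusion is \emph{entire} if it is bijective on simplices, and \emph{regular} if it reflects thinness. In $\Delta^m$ only the degenerate simplices are thin, in $\Delta^m_t$ the top simplex is thin as well, and in $K^\sharp$ every simplex of positive dimension is thin. A simplex of a product is thin when both components are. A simplex $x\star y$ of a join is thin when $x$ or $y$ is.

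An $m$-simplex is \emph{$k$-admissible} if every face containing the vertices $\{k-1,k,k+1\}\cap[m]$ is thin. Let $\Delta^m_k$ be the universal such simplex and $\Lambda^m_k$ its regular $k$-horn. Form $(\Delta^m_k)'$ by also making thin those of the faces $d_{k\pm1}$ that exist, and $(\Delta^m_k)''$ by making $d_k$ thin as well. The \emph{elementary anodyne} maps are the horn extensions and the thinness extensions
\[ \Lambda^m_k\to\Delta^m_k\quad(m\ge1),\qquad (\Delta^m_k)'\to(\Delta^m_k)''\quad(m\ge2). \]
Transfinite composites of their pushouts are \emph{anodyne}. A \emph{complicial set} is a stratified set with the extension property for these maps.

Let $\Delta^3_\eq$ be the $3$-simplex in which the edges $02$, $13$ and all simplices of dimension at least $2$ are thin. A complicial set is \emph{replete} if it has the extension property for $\Delta^3_\eq\to(\Delta^3)^\sharp$. It is \emph{saturated} if it has this property for
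\[ \Delta^3_\eq\star\Delta^l\to(\Delta^3)^\sharp\star\Delta^l\qquad\text{for all } l\ge-1. \]
Joining on the other side, or on both sides, gives the same notion \cite[\S1]{ORV}. It is \emph{$n$-trivial} if all simplices of dimension greater than $n$ are thin.

\begin{thm}[\cite{V1}, \cite{OR}]\label{th:known}
There is a cartesian combinatorial model structure $\cS$ on $\Strat$ whose cofibrations are the monomorphisms and whose fibrant objects are the complicial sets. A map between complicial sets is a fibration if and only if it has the right lifting property for the elementary anodyne maps. For $0\le n\le\infty$ there is also a cartesian model structure $\cS_n$, with the same cofibrations, whose fibrant objects are the $n$-trivial saturated complicial sets.
\end{thm}

Homotopies are maps out of $X\times\Delta^1_t$. We use two general facts \cite[\S7]{JT}. A cofibration is acyclic if it has the left lifting property for the fibrations between fibrant objects. A left adjoint that preserves cofibrations is left Quillen if its right adjoint preserves fibrations between fibrant objects.

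\begin{lemma}\label{le:basic}
Let $A\to B$ be an entire inclusion.
\begin{enumerate}
\item[(a)] In $\cS$, or in a left Bousfield localization of $\cS$, the map $A\to B$ is acyclic if and only if every map from $A$ to a fibrant object extends to $B$. A complicial set is local for $A\to B$ if and only if it has the extension property for $A\to B$.
\item[(b)] Homotopic maps into a complicial set send the same simplices to thin simplices. Hence weak equivalences between complicial sets reflect thinness, and the extension property for $A\to B$ is a homotopy invariant of complicial sets.
\item[(c)] Let $f,g,h$ be composable edges of a complicial set. Thin $2$-simplices that exhibit thin composites of $f,g$ and of $g,h$ extend to a map from $\Delta^3_\eq$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Extensions along $A\to B$ are unique, so the extension property implies the lifting property for all maps between fibrant objects. For the second claim, compute function complexes with the cosimplicial resolution $(-)\times(\Delta^\bullet)^\sharp$. Then $\hMap(B,X)\to\hMap(A,X)$ is an injective Kan fibration, so it is an equivalence exactly when it is surjective on vertices.

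(b) For $e=0,1$ the inclusion $(\Delta^r_t\times\{e\})\cup(\Delta^r\times\Delta^1_t)\to\Delta^r_t\times\Delta^1_t$ is entire and acyclic. This gives the first claim. The others follow because weak equivalences between complicial sets are homotopy equivalences.

(c) Fill an inner horn to obtain a thin face $013$, fill the resulting $\Lambda^3_1$, and apply a thinness extension to the face $023$.
\end{proof}

In particular $\cS_n$ is a left Bousfield localization of $\cS$.

\begin{lemma}\label{le:pair}
Let $Y_0\subseteq Y$ be a regular inclusion. Suppose the nondegenerate simplices outside $Y_0$ are partitioned into pairs, each consisting of a \emph{parent} $y$ and a \emph{child} $d_ky$. Suppose the pairs have ranks in a well-ordered set, and that for each pair:
\begin{enumerate}
\item[(P1)] $y$ is $k$-admissible;
\item[(P2)] if $d_ky$ is thin, so are the faces $d_{k\pm1}y$;
\item[(P3)] each $d_iy$ with $i\ne k$ lies in $Y_0$, or is a member of a pair of lower rank, or is a degeneracy of such a member.
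\end{enumerate}
Then $Y_0\to Y$ is anodyne.
\end{lemma}

\begin{proof}
Attach the pairs in order of rank. Each is attached by a horn extension, followed by a thinness extension if the child is thin.
\end{proof}

\subsection{Mapping objects}
Let $\Sigma K$ be the pushout of $\Delta^0\leftarrow K\to K\star\Delta^0$, with vertices $0$ and $1$. As a functor to bipointed stratified sets, $\Sigma$ has a right adjoint $(X,a,b)\mapsto\Hom_X(a,b)$. An $m$-simplex of $\Hom_X(a,b)$ is an $(m+1)$-simplex of $X$ that ends at $b$ and is constant at $a$ on $[m]$. For $m\ge1$ it is thin when it is thin in $X$.

The suspension of an elementary anodyne map with indices $(m,k)$ is a pushout of the one with indices $(m+1,k)$. Since $\Sigma$ also preserves monomorphisms, it is left Quillen.

\subsection{Enriched categories}\label{ss:enriched}
A \emph{cartesian localization} $\cV$ is a left Bousfield localization of $\cS$, at a set of monomorphisms, that is again cartesian. Its generating cofibrations are maps between finite objects, so its weak equivalences are closed under filtered colimits \cite{RR}. By \cite[Theorem 1]{La} it is then excellent in the sense of \cite{L1}. So by \cite[A.3.2.4, A.3.2.24]{L1} there is a model category $\cV\Cat$ of small categories enriched in $(\Strat,\times)$, with the following properties.
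\begin{itemize}
\item The weak equivalences are the functors that are $\cV$-equivalences on hom-objects and essentially surjective on homotopy categories.
\item The acyclic fibrations are the functors that are surjective on objects and acyclic fibrations on hom-objects.
\item An object is fibrant when its hom-objects are. A functor between fibrant objects is a fibration when it is one on hom-objects and is an isofibration on homotopy categories.
\end{itemize}
The fibrant objects of $\cS\Cat$ are the Gray-categories. For such a $D$, the set $hD(a,b)$ of maps in the homotopy category consists of the vertices of $D(a,b)$ modulo thin edges. Applying the small object argument to elementary anodyne maps in the hom-objects gives a functorial fibrant replacement $C\to RC$ in $\cS\Cat$ that is bijective on objects.

\section{Rigidification and the nerve}\label{se:rigid}

Here we stratify the usual rigidification, describe its thin simplices up to weak equivalence, and compute the mapping objects of a nerve.

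\subsection{Necklaces and flags}
A \emph{necklace} $T$ is a wedge of simplices, its \emph{beads}, with the last vertex of each glued to the first vertex of the next. We allow $T=\Delta^0$. Its vertex set $V_T$ is linearly ordered, with first element $\alpha$ and last element $\omega$. The set $J_T$ of \emph{joints} consists of $\alpha$, $\omega$ and the gluing points. An \emph{$r$-flag} in $T$ is a chain
\[ J_T\subseteq S_0\subseteq\dots\subseteq S_r\subseteq V_T. \]
We need the following from \cite[\S4]{DS1}. The $r$-simplices of $\C(X)(a,b)$ are the $r$-flags in necklaces $T\to X$ running from $a$ to $b$, modulo pushing forward along maps of bipointed necklaces over $X$. Composition is concatenation. Each simplex has a unique \emph{normal form}, in which $S_0=J_T$, $S_r=V_T$ and every bead maps to a nondegenerate simplex.

The \emph{blocks} of a flag are $I_s=S_s\setminus S_{s-1}$ for $1\le s\le r$. A \emph{transversal} is a sequence $u_1<\dots<u_r$ with $u_s\in I_s$. A flag with $r\ge1$ and no transversal is \emph{null}. Transversals of an image flag lift, so images of null flags are null. The \emph{principal flag} of $\Delta^m$ is
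\[ s\mapsto[0,s]\cup\{m\},\qquad 0\le s\le m-1. \]
For $m\ge2$, the principal flag of a degenerate $m$-simplex is degenerate.

\begin{defn}
For a stratified set $X$, give the hom-objects of $\C(X)$ the smallest stratification that is compatible with composition and in which the following are thin: the null flags in all simplices of $X$, and the principal flags of the thin simplices of dimension at least $2$.

For a $\Strat$-category $D$, an $m$-simplex of the \emph{nerve} $N(D)$ is an enriched functor $\C(\Delta^m)\to D$. For $m\ge2$ it is thin if it sends the principal flag to a thin simplex. Only the degenerate edges are thin. For a marked Gray-category, $N(D,W)$ is obtained by also making thin the edges whose class lies in $W$.
\end{defn}

Thus $\C$ ignores thin edges, and on scaled sets it is left adjoint to $N$. The null flags in $\C(\Delta^m)(0,m)$ are the thin simplices of the lax Gray cube $(\Delta^1)^{\otimes(m-1)}$, so this is the nerve of \cite{V2}. Verity orders paths by reverse inclusion; the two conventions differ by a duality, which does not affect the results.

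\begin{prop}\label{pr:nerve}
Let $p\colon(D,W)\to(D',W')$ be a functor of marked Gray-categories that is a fibration on hom-objects and restricts to an isofibration $W\to W'$. Then $N(D,W)\to N(D',W')$ is a fibration between complicial sets.
\end{prop}

The proof is in Section~\ref{se:left}.

\subsection{Atoms}
Let $S$ be an $r$-flag in $T$ with $r\ge1$. For $q\in S_r\setminus\{\alpha\}$, the \emph{atom} of $S$ at $q$ is the $(r+1)$-simplex
\[ \bigl(\max S_0^{<q},\ \dots,\ \max S_r^{<q},\ q\bigr). \]
It lies in a single bead, because $S_0$ contains the joints.

\begin{lemma}\label{le:atoms}
If $f$ is a map of bipointed necklaces, the images of the atoms of $S$ are the atoms of $f(S)$, possibly together with some degenerate simplices.
\end{lemma}

\begin{proof}
If $q$ is the least element of $S_r$ with image $f(q)$, then $f$ sends the atom at $q$ to the atom at $f(q)$. Otherwise $f$ identifies the last two vertices of the atom.
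\end{proof}

We may therefore define $\C^+(X)$ to be the simplicial category $\C(X)$ stratified so that \emph{a flag is thin if and only if all its atoms are thin in $X$}. The atoms of a concatenation are those of its factors, so $\C^+(X)$ is a $\Strat$-category. A nondegenerate atom yields a transversal, so null flags are thin. The principal flag of a simplex $x$ of dimension at least $2$ has $x$ as its last atom, and its other atoms are degenerate. It is thus thin in $\C^+(X)$ exactly when $x$ is thin. Hence there is an inclusion $\C(X)\to\C^+(X)$, entire on hom-objects.

\begin{prop}\label{pr:plus}
Each map $\C(X)(a,b)\to\C^+(X)(a,b)$ is an acyclic cofibration. In particular, every functor from $\C(X)$ to a Gray-category is also a functor on $\C^+(X)$.
\end{prop}

This too is proved in Section~\ref{se:left}.

\subsection{Suspensions}\label{ss:susp}
Put $QK=\C(\Sigma K)(0,1)$ and $Q^+K=\C^+(\Sigma K)(0,1)$. The other hom-objects of $\C(\Sigma K)$ are empty or a point. So $Q$ has a right adjoint $Q^*$, and
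\[ \Hom_{N(D)}(a,b)=Q^*D(a,b). \]
Since $\Sigma K$ is scaled, the same formula holds for $N(D,W)$. The normal form shows that $Q$ preserves monomorphisms.

Consider a necklace $T\to\Sigma K$ from $0$ to $1$, and let $V_0$ and $V_1$ be its sets of vertices over $0$ and $1$. Exactly one bead meets both, and its part in $V_0$ determines a simplex of $K$. Using this simplex, define
\[ \pi\colon Q^+K\to K,\qquad \pi(S)=\bigl(\max(S_s\cap V_0)\bigr)_s. \]
A normal form has a single bead, with $V_1=\{\omega\}$. Its last atom is $\pi(S)\star1$ and its other atoms are constant. So $\pi$ preserves and reflects thinness. Let $\kappa\colon Y\to Q^*Y$ be adjoint to $\pi\colon QY\to Y$.

\begin{prop}\label{pr:Q}
The maps $QK\to K$ and $Q^+K\to K$ are weak equivalences for all $K$. The map $\kappa$ is a weak equivalence for every complicial set $Y$.
\end{prop}

\begin{proof}
Let $K$ be $\Delta^m$ or $\Delta^m_t$. Then $Q^+K$ is a quotient of the set of flags in $\Delta^{m+1}$. Two flags are identified when they have the same value $c=\max S_0^{<m+1}$ and the same intersections with $[c,m+1]$. The principal flag gives a section $\sigma$ of $\pi$. The inclusions
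\[ S\subseteq S\cup[0,\max S^{<m+1}] \]
respect the identifications, so they define a simplicial homotopy over $K$ from the identity to $\sigma\pi$. Since $\pi$ reflects thinness, this is a map $Q^+K\times\Delta^1_t\to Q^+K$. Thus $\pi$ is a homotopy equivalence for these $K$.

By Proposition~\ref{pr:plus}, $QK\to K$ is a weak equivalence for these $K$. Both sides preserve colimits and monomorphisms, so cell induction gives the result for all $K$. It follows that $Q$ is left Quillen, and the claim about $\kappa$ is \cite[Corollary 1.4.4]{H}.
\end{proof}

\section{Comparison with the rigidification}\label{se:compare}

In this section we construct the extension $G(X,a)$ and use it to prove Theorem~\ref{th:1}. For now $X$ is any stratified set and $a$ is a vertex.

\subsection{The construction}
A \emph{string} in a necklace $T$ is a list
\[ g=(S_0,\dots,S_p;\,j_0,\dots,j_q),\qquad p,q\ge0, \]
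where $\alpha\in S_0\subseteq\dots\subseteq S_p\subseteq V_T$, the $j_i$ are vertices with $\max S_p\le j_0\le\dots\le j_q$, and $S_0$ contains every joint below $j_q$. We call $(j_0,\dots,j_q)$ the \emph{tail}; it is a simplex of $T$. A chain of edges in a necklace cannot jump over a joint. Hence maps of necklaces that preserve $\alpha$ send strings to strings.

The simplicial set $G=G(X,a)$ has three kinds of simplices:
\begin{itemize}
\item the simplices of $X$;
\item a new vertex $o$ and its degeneracies;
\item in dimension $p+q+1$, the strings in necklaces $T\to X$ starting at $a$, modulo pushing forward along maps over $X$ that preserve $\alpha$.
\end{itemize}
Simplicial operators delete and repeat entries. Deleting all the sets leaves the tail, viewed in $X$. Deleting the whole tail leaves a degeneracy of $o$. Let $\epsilon\colon o\to a$ be the edge $(\{\alpha\};\alpha)$.

Each class of strings has a unique \emph{normal form}. This is a representative in which every bead maps to a nondegenerate simplex and which is \emph{flanked}, meaning that
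\[ V_T=S_p\cup\{j_0,\dots,j_q\},\qquad J_T=S_0\cup\{j_q\}. \]
The argument is that of \cite[\S4]{DS1}. Restrict to the subnecklace $T_g$ with these vertices and joints, and then collapse each bead onto the nondegenerate simplex of which it is a degeneracy. A map $f$ of necklaces induces a surjection $T_g\to T_{f(g)}$ that sends each bead onto a bead or a joint. By the Eilenberg--Zilber lemma, $g$ and $f(g)$ give the same result. Repeating an entry preserves normal forms, so a string in normal form is nondegenerate exactly when it has no repeated entry.

\subsection{The stratification}
A string $g$ defines a simplicial functor $\rho(g)\colon\C(\Delta^{p+q+1})\to\C(X)$ as follows. The vertices of $\Delta^{p+q+1}$ are the positions in the list $g$. Positions of sets go to $a$, and tail positions go to their entries. A path, that is, a nonempty set $F$ of positions, is treated in one of three ways.
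\begin{itemize}
\item If $F$ contains no tail position, it goes to the identity of $a$.
\item If $F$ lies in the tail, it goes to its set of entries.
\item Otherwise $F$ goes to the union of its last set $S_i$ with its tail entries.
\end{itemize}
This rule is monotone. It is compatible with composition, simplicial operators and maps of necklaces.

We claim that $\rho(g)$ sends null flags to thin simplices of $\C^+(X)$. Only flags $F_0\subseteq\dots\subseteq F_r$ of the third kind need checking. Suppose the image has a nondegenerate atom $(m_0,\dots,m_r,t)$ in $T$. For $s\ge1$, let $u_s$ be a tail position in $F_s$ with entry $m_s$ if there is one, and the last set position in $F_s$ otherwise. Then $u_s\notin F_{s-1}$. If $u_s$ is in the tail, then $m_{s+1}>m_s\ge\max S_p$, so $u_{s+1}$ is a later tail position. If $u_s$ is a set position, then $u_{s+1}>u_s$ because $u_{s+1}\notin F_s$. So $u$ is a transversal, which proves the claim.

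We obtain a simplicial map $\rho\colon G\to N\C^+(X)$ that extends the unit and sends $\epsilon$ to a degenerate edge. Declare a simplex of $G$ of dimension at least $2$ to be thin if its image under $\rho$ is thin. The nondegenerate thin edges of $G$ are $\epsilon$ and those of $X$. Then $X\cup\epsilon\subseteq G$ is regular, and $G$ is functorial in $(X,a)$.

\begin{lemma}\label{le:thinG}
Let $g$ be a string of dimension at least $2$. If $q=0$, then $g$ is thin if and only if the flag $(S_i\cup\{j_0\})_i$ is thin in $\C^+(X)$. If $q\ge1$, then $g$ is thin if and only if
\[ \lambda(g)=(\max S_0,\dots,\max S_p,j_0,\dots,j_q) \]
is thin in $X$.
\end{lemma}

\begin{proof}
The functor $\rho(g)$ sends the principal flag to the flag obtained by adding $j_q$ to each of the sets
\[ S_0,\ \dots,\ S_p,\ S_p\cup\{j_0\},\ \dots,\ S_p\cup\{j_0,\dots,j_{q-1}\}. \]
This settles the case $q=0$. Let $q\ge1$. If $j_{q-1}=j_q$, then $g$ and $\lambda(g)$ are both degenerate. Otherwise the atom at $j_q$ is $\lambda(g)$. The other atoms are degenerate, because the last two sets differ at most in $j_{q-1}$.
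\end{proof}

\begin{prop}\label{pr:G}
The inclusion $X\cup\epsilon\to G(X,a)$ is anodyne.
\end{prop}

\begin{proof}
We apply Lemma~\ref{le:pair}. The simplices to be paired are the strings in normal form, without repeated entries, on necklaces $T\ne\Delta^0$. They all have $j_q=\omega$. We pair them within each $T\to X$, and rank pairs first by $|V_T|$ and then by $|V_T\setminus J_T|$. A face that is a string but is not flanked in $T$ has its normal form on a necklace of lower rank. So in (P3) only flanked faces matter. Note also that a child of dimension $1$ is never thin.

\emph{First type: $\omega\notin S_p$.} Put $c=\max S_p$. Pair the parent
\[ y=(S_0,\dots,S_p;\,c,j_1,\dots,j_q) \]
with the child obtained by deleting $c$ from the tail. Every string of this type occurs exactly once, according to whether or not its tail begins with $c$. Rank these pairs by $p$.

On a face containing the entries $S_p,c,j_1$ the simplex $\lambda$ is degenerate, which gives (P1). Deleting a tail entry other than $c$ gives a face that is not flanked. Deleting a set lowers $p$ or gives a simplex of $X$. This proves (P3).

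For (P2), let the child $z$ be thin. Then $\lambda(z)$ is thin; when $q=1$ it is the last atom of the flag in Lemma~\ref{le:thinG}. The face of $y$ that omits $S_p$ has the same $\lambda$ as $z$, or equals $\lambda(z)$ if $p=0$, so it is thin. Now consider the face that omits $j_1$. If $q\ge2$ its $\lambda$ is degenerate. If $q=1$ it is $(S_0,\dots,S_p;c)$, and the atoms of its flag are among those of the flag of $z$. In both cases it is thin.

\emph{Second type: $\omega$ lies in the last set.} The tail is now just $\omega$. Write $U^+=U\cup\{\omega\}$. For each strictly increasing chain
\[ J_T\setminus\{\omega\}=U_0\subset\dots\subset U_p=V_T\setminus\{\omega\} \]
and each $0\le t\le p$, take the parent
\[ y_t=(U_0,\dots,U_t,U_t^+,\dots,U_p^+;\,\omega), \]
and let its child $z_t$ omit $U_t$. Every string of this type occurs exactly once, according to whether or not $\omega$ forms a block by itself. Rank these pairs after those of the first type, by increasing $p$ and then by decreasing $t$.

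A face containing $U_t$ and $U_t^+$ is constant at $o$ or has a degenerate flag in Lemma~\ref{le:thinG}, so it is thin. This gives (P1). The faces omitting $U_t$ and $U_t^+$ have the same flag, so (P2) follows as well. The face omitting $U_t^+$ is $z_{t+1}$ if $t<p$, and is of the first type if $t=p$. Omitting any other set shortens the chain, and omitting the tail gives a degeneracy of $o$. This proves (P3).
\end{proof}

\subsection{Two maps}
The first map is
\[ \gamma\colon\Sigma\,\C^+(X)(a,b)\to G(X,a),\qquad S\star1\mapsto(S_0,\dots,S_r;\omega). \]
It sends $0$ to $o$ and $1$ to $b$, and it is natural in $(X,a,b)$. It preserves thinness by Lemma~\ref{le:thinG}. By the definition of $\rho$, the composite $\rho\gamma$ is adjoint to $\kappa$.

The second map is a retraction
\[ \mu\colon G(\Sigma K,0)\to\Sigma K, \]
which sends $o$ to $0$. In the notation of \S\ref{ss:susp}, a string with $j_q\in V_0$ goes to a degeneracy of $0$. Any other string goes to $k\star(1,\dots,1)$, with one $1$ for each tail entry in $V_1$. Here $k$ lists the vertices $\max(S_i\cap V_0)$, followed by the tail entries in $V_0$. These all lie in the bead that meets both $V_0$ and $V_1$, so they determine a simplex of $K$.

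This rule is compatible with simplicial operators and with maps of necklaces. It collapses $\epsilon$. On a nondegenerate string $g$ of dimension at least $2$ in normal form, $\mu(g)$ is the last atom of the flag in the proof of Lemma~\ref{le:thinG}. So $\mu$ preserves thinness. By construction, $\mu\gamma=\Sigma\pi$ on $\Sigma Q^+K$.

\subsection{The comparison}
Now let $X$ be complicial, and put $D=R\C(X)$. Let $W_X$ be the set of maps in $hD$ represented by thin edges of $X$. Filling $2$-dimensional horns and applying thinness extensions shows that $W_X$ is closed under composition and inverses. So $(D,W_X)$ is a marked Gray-category, and the unit gives a natural map
\[ \eta\colon X\to N(D,W_X). \]
By Proposition~\ref{pr:plus} there is a functor $j\colon\C^+(X)\to D$, and it is a weak equivalence on hom-objects. Composing with $j$, we regard $\rho$ as a stratified map $G\to N(D,W_X)$.

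\begin{thm}\label{th:compare}
Let $K=\Hom_X(a,b)$. The map $e\colon Q^+K\to\C^+(X)(a,b)$ induced by the counit $c\colon\Sigma K\to X$ is a weak equivalence. So is the map $\eta_*\colon K\to\Hom_{N(D,W_X)}(a,b)$.
\end{thm}

\begin{proof}
By Proposition~\ref{pr:G} there is a retraction $r\colon G(X,a)\to X$ that collapses $\epsilon$. Let
\[ s\colon\C^+(X)(a,b)\to K \]
be adjoint to $r\gamma$. We use twice the fact that two extensions of one map along an acyclic cofibration, into a fibrant object, are homotopic relative to the subobject.

The maps $\eta r$ and $\rho$ agree on $X\cup\epsilon$, and their target is fibrant by Proposition~\ref{pr:nerve}. So $\eta r\gamma$ and $\rho\gamma$ are homotopic as bipointed maps. Since $\Sigma$ is left Quillen, passing to adjoints gives $\eta_*s=\kappa j$ in the homotopy category.

Likewise, the maps $r\circ G(c)$ and $c\mu$ from $G(\Sigma K,0)$ to $X$ agree on $\Sigma K\cup\epsilon$. Precomposing with $\gamma$ and passing to adjoints gives $se=\pi$ in the homotopy category.

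By Proposition~\ref{pr:Q}, both $\kappa j$ and $\pi$ are weak equivalences. So $s$ has a left inverse and a right inverse in the homotopy category. Hence $s$, $e$ and $\eta_*$ are weak equivalences.
\end{proof}

Together with Propositions~\ref{pr:plus} and~\ref{pr:Q}, this proves Theorem~\ref{th:1}.

\section{DK-equivalences and the coherence theorem}\label{se:DK}

We next show that weak equivalences can be detected on mapping objects, and we deduce Theorem~\ref{th:2}.

\begin{defn}
A map $f\colon X\to Y$ of complicial sets is a \emph{DK-equivalence} if:
\begin{enumerate}
\item it induces weak equivalences $\Hom_X(a,b)\to\Hom_Y(fa,fb)$;
\item every vertex of $Y$ receives a thin edge from a vertex in the image of $f$;
\item every edge of $X$ with thin image is thin.
\end{enumerate}
\end{defn}

\begin{prop}\label{pr:DK}
A map of complicial sets is a weak equivalence if and only if it is a DK-equivalence.
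\end{prop}

\begin{proof}
A weak equivalence satisfies (1) because $\Hom$ is right Quillen, (2) because it has a homotopy inverse, and (3) by Lemma~\ref{le:basic}(b).

Conversely, let $f$ be a DK-equivalence, and form the path object $P=X\times_YY^{\Delta^1_t}$. The projection $P\to X$ and both evaluations $Y^{\Delta^1_t}\to Y$ are weak equivalences, so they satisfy (1) and (3). It follows that $P\to Y^{\Delta^1_t}$ satisfies (1) and (3), and hence so does the fibration $P\to Y$. This fibration is surjective on vertices by (2). So we may assume that $f$ is a fibration that is surjective on vertices. It then induces acyclic fibrations on mapping objects.

Call a simplex, or the boundary of one, \emph{$i$-pinched} if it is constant on $[i]$. Fix $m\ge1$. We prove the following by descending induction on $0\le i\le m-1$.
\begin{enumerate}
\item[(A$_i$)] Every lifting problem for $\partial\Delta^m\to\Delta^m$ against $f$ with $i$-pinched boundary has a solution.
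\item[(B$_i$)] If $m\ge2$, an $i$-pinched $m$-simplex of $X$ with thin image is thin.
\end{enumerate}
For $i=m-1$ these are lifting properties of the maps on mapping objects. For $i=0$ they show, together with (3), that $f$ is an acyclic fibration.

Assume both statements for some $i\ge1$. Let $Z$ be the simplex with vertices
\[ 0<\dots<i-1<\ast<i<\dots<m. \]
Make a face thin if it contains $\ast$, $i$, and either $i-1$ or a vertex above $i$. Then $Z$ is admissible at $\ast$ and at $i$. Write $Z_v$ for the face omitting $v$, and identify $Z_\ast$ with $\Delta^m$. Put
\[ L=\partial Z_\ast\cup\bigcup_{v\ne\ast,i}Z_v. \]
Then $L\cup Z_\ast$ is the horn at $i$, and $L\cup Z_i$ is the horn at $\ast$.

Let $x\colon\partial Z_\ast\to X$ be $(i-1)$-pinched. Extend it to the face $F$ spanned by $0,\dots,i-1,\ast,i$, using the degeneracy that identifies $\ast$ with $i-1$. The simplices of $L$ outside $\partial Z_\ast\cup F$ all contain $\ast$ and a vertex above $i$. Pair each one that contains $i$ with its face omitting $i$, and rank by dimension. The parents are admissible at $i$ and no child is thin, so Lemma~\ref{le:pair} applies. Hence $x$ extends to $L$, and the extension is constant on $\{0,\dots,i-1,\ast\}$.

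Suppose $y\colon Z_\ast\to Y$ extends $fx$. Fill the horn at $i$ to obtain $z\colon Z\to Y$. By (A$_i$) we can lift $z|Z_i$ compatibly with $L$. We then lift all of $z$ by filling the horn at $\ast$. The face $Z_\ast$ of this lift proves (A$_{i-1}$).

Suppose instead that $x$ is the boundary of a simplex of $X$. Fill the horn at $i$ to obtain $z\colon Z\to X$. The faces $Z_{i-1}$ and $Z_{i+1}$ are thin. By the thinness extensions at $i$ and at $\ast$, the simplex $z|Z_\ast$ is thin if and only if $z|Z_i$ is. The same holds for $fz$. Since $z|Z_i$ is $i$-pinched, (B$_i$) implies (B$_{i-1}$).
\end{proof}

A functor $(D,W)\to(D',W')$ of marked Gray-categories is a \emph{weak equivalence} if it is one on hom-objects and $W\to W'$ is an equivalence of groupoids.

\begin{thm}\label{th:coherence}
The functors $N$ and $X\mapsto(R\C(X),W_X)$ preserve weak equivalences, and they are inverse to each other up to natural zig-zags of weak equivalences. The functor $N$ reflects weak equivalences, and $\eta$ is always a homotopy equivalence. Moreover, $X$ is replete if and only if $W_X=\Iso$.
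\end{thm}

\begin{proof}
Let $p$ be a functor of marked Gray-categories. By Proposition~\ref{pr:Q}, $N(p)$ satisfies (1) exactly when $p$ is a weak equivalence on hom-objects. In that case $W\to W'$ is faithful, and (2) and (3) say that it is essentially surjective and full. By Proposition~\ref{pr:DK}, $N$ preserves and reflects weak equivalences.

The map $\eta$ is bijective on vertices, and it satisfies (1) by Theorem~\ref{th:compare}. Suppose an edge $f\colon a\to b$ has thin image. Then it has the same class in $hR\C(X)$ as some thin edge $f'$. By (1) there is a thin edge from $f$ to $f'$ in $\Hom_X(a,b)$. This is a thin $2$-simplex with $d_0=f'$, $d_1=f$ and $d_2$ degenerate, so $f$ is thin. Hence $\eta$ is a weak equivalence. It follows that $X\mapsto(R\C(X),W_X)$ preserves weak equivalences.

For $X=N(D,W)$ the counit gives a natural zig-zag
\[ (R\C(X),W_X)\longrightarrow(RD,W)\longleftarrow(D,W). \]
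The second map is a weak equivalence. The nerve of the first map, composed with $\eta$, is the nerve of the second. So the first map is also a weak equivalence.

Finally, $N(D,\Iso)$ is replete because isomorphisms satisfy two-out-of-six. So by Lemma~\ref{le:basic}(b), $X$ is replete if $W_X=\Iso$. Conversely, let $X$ be replete. By (1), an isomorphism in $hR\C(X)$ and its inverse are represented by edges $f$ and $g$ of $X$. Choose composites in both orders by filling inner horns. Their classes are identities, so they are thin by (3). Lemma~\ref{le:basic}(c), applied to $f,g,f$, shows that $f$ is thin.
\end{proof}

It remains to identify the saturated objects.

\begin{prop}\label{pr:sat}
A complicial set $X$ is saturated if and only if it is replete and all the $\Hom_X(a,b)$ are saturated. It is $(n+1)$-trivial if and only if all the $\Hom_X(a,b)$ are $n$-trivial.
\end{prop}

\begin{proof}
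The suspension of the $l$-th saturation map is a pushout of the $(l+1)$-st. This gives the first forward implication, and the second is clear. For the converses, Theorem~\ref{th:coherence} and Lemma~\ref{le:basic}(b) let us assume that $X=N(D,W)$, where the $D(a,b)$ have the property in question. The statement about triviality is then immediate from the definition of $N$.

So let $W=\Iso$ and let the $D(a,b)$ be saturated. We prove the extension property for a map
\[ x\colon\Delta^3_\eq\star\Delta^l\to X \]
by induction on $l$. The case $l=-1$ is repleteness. Let $l\ge0$, and number the vertices $0,\dots,m$, where $m=l+4$. Call a face \emph{heavy} if it has at least two vertices in $[3]$. We must show that $x$ sends heavy faces to thin simplices. By induction it does so for those that omit a vertex of $[4,m]$. By Proposition~\ref{pr:plus}, a flag in $\Delta^m$ has thin image in $D(x_0,x_m)$ whenever $x$ sends all its atoms to thin simplices.

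Write $y(i)=[0,i]\cup\{m\}$ for the principal flag. The face of $y$ on the vertices $\tau=(i_0,\dots,i_r)$ has last atom $(\tau,m)$. Its other nondegenerate atoms are
\[ (i_0,\dots,i_{r-1},q-1,q)\qquad\text{with } i_{r-1}<q-1<q\le i_r. \]
If $\tau$ is heavy, these are heavy and omit $m$. Hence $y$ gives a stratified map $\Delta^3_\eq\star\Delta^{l-1}\to D(x_0,x_m)$. By saturation, this map sends every heavy face to a thin simplex.

Now let $\tau$ be a heavy face of $\Delta^{m-1}$ that contains $[4,m-1]$. We must show that $x(\tau,m)$ is thin. For $i\in\tau$ put
\[ y'(i)=[0,i_0]\cup(\tau\cap[0,i])\cup\{m\}. \]
Then $y'(i)\subseteq y(i)$ and $y(i)\setminus y'(i)\subseteq[3]$. The inclusions define a simplicial homotopy from $y'$ to $y|\tau$. We claim that it gives a stratified map
\[ \Delta^r\times\Delta^1_t\to D(x_0,x_m). \]
Indeed, a nondegenerate thin simplex of the source gives a flag with consecutive terms $y'(i)$ and $y(i)$. Its atom at $m$ is degenerate. Any nondegenerate atom has consecutive vertices $u<v$ with $v\in y(i)\setminus y'(i)$. Such an atom is heavy and omits $m$, so its image is thin. This proves the claim.

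By Lemma~\ref{le:basic}(b), $y'$ has thin image. But $y'$ is the principal flag of $(\tau,m)$ composed with the path $[0,i_0]$. The edges of this path are heavy, so it is invertible in $hD$. Composition with it is therefore a homotopy equivalence, and it reflects thinness. Hence $x(\tau,m)$ is thin.
\end{proof}

Theorem~\ref{th:2} follows from Theorem~\ref{th:coherence}, Proposition~\ref{pr:sat} and Lemma~\ref{le:basic}(b).

\section{Quillen equivalence of complicial sets and enriched categories}\label{se:Quillen}

In this section we express the coherence theorem in terms of model categories.

Let $\cV$ be the cartesian localization of $\cS$ at a set $J$ of monomorphisms. Define $\cV^+$ to be the left Bousfield localization of $\cS$ at the map $\Delta^3_\eq\to(\Delta^3)^\sharp$ and the suspensions of the maps in $J$.

For complicial $X$, the homotopy fiber of $\hMap(\Sigma K,X)\to\hMap(\partial\Delta^1,X)$ over $(a,b)$ is $\hMap(K,\Hom_X(a,b))$. So the fibrant objects of $\cV^+$ are the replete complicial sets whose mapping objects are fibrant in $\cV$. A model structure is determined by its cofibrations and fibrant objects. Hence Proposition~\ref{pr:sat} gives
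\[ (\cS_n)^+=\cS_{n+1}. \]

Let $X^\scl$ be the scaled set obtained from $X$ by making its nondegenerate edges non-thin. This functor is right adjoint to the inclusion of scaled sets in $\Strat$.

\begin{prop}\label{pr:scaled}
For every complicial set $X$, the map $X^\scl\to X$ is a weak equivalence in $\cV^+$. The category of scaled sets has a model structure $(\cV^+)^\scl$ whose cofibrations are the monomorphisms and whose weak equivalences are those of $\cV^+$. The inclusion $(\cV^+)^\scl\to\cV^+$ is a left Quillen equivalence.
\end{prop}

\begin{proof}
Let $f$ be a thin edge of $X$. Filling outer horns gives edges that compose with $f$, on either side, to degenerate edges. By Lemma~\ref{le:basic}(c), $f$ is the middle edge of a map $\Delta^3_\eq\to X^\scl$. So every map from $X^\scl$ to a replete complicial set extends to $X$, and Lemma~\ref{le:basic}(a) gives the first claim.

For the model structure we apply Smith's theorem \cite[Theorem 1.7]{B}. Monomorphisms of scaled sets are generated by the maps $\partial\Delta^m\to\Delta^m$ for $m\ge0$ and $\Delta^m\to\Delta^m_t$ for $m\ge2$. The inclusion into $\Strat$ preserves colimits. So the closure and accessibility hypotheses on weak equivalences are inherited from $\cV^+$. It remains to show that a map $p\colon A\to B$ with the right lifting property for these generators is a weak equivalence.

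Let $E$ be the nerve of the groupoid with two objects and one map between any two, with the maximal stratification. Then $E\to\Delta^0$ is an acyclic fibration. For scaled $A$, the inclusion $A\times E^\scl\to A\times E$ is a pushout of copies of $E^\scl\to E$, one for each vertex of $A$. So $A\times E^\scl\to A$ is a weak equivalence in $\cV^+$. By lifting, $p$ has a section $s$, and there is a map $A\times E^\scl\to A$ joining $sp$ to the identity. Hence $p$ is a weak equivalence.

The inclusion is left Quillen and reflects weak equivalences. Its counit is a weak equivalence on fibrant objects by the first claim. So it is a Quillen equivalence.
\end{proof}

\begin{thm}\label{th:general}
For every cartesian localization $\cV$, the adjunction
\[ \C\colon(\cV^+)^\scl\rightleftarrows\cV\Cat\colon N \]
is a Quillen equivalence.
\end{thm}

\begin{proof}
For each generating cofibration with $m\ge1$, applying $\C$ changes only the hom-object from $0$ to $m$, and changes it by a monomorphism. So $N$ preserves acyclic fibrations, and $\C$ preserves cofibrations.

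Let $D$ be fibrant in $\cV\Cat$. Then $N(D,\Iso)$ is complicial and replete. By Proposition~\ref{pr:Q} its mapping objects are equivalent to those of $D$, so it is fibrant in $\cV^+$. A fibration between fibrant objects of $\cV\Cat$ gives an $\cS$-fibration between these nerves, by Proposition~\ref{pr:nerve}. This is a $\cV^+$-fibration because the nerves are local. Since $N(D)=N(D,\Iso)^\scl$, the functor $N$ preserves fibrations between fibrant objects. So the adjunction is Quillen.

By \cite[Corollary 1.3.16]{H} it remains to check that $N$ reflects weak equivalences between fibrant objects, and that the derived unit is a weak equivalence. The first follows from Proposition~\ref{pr:scaled} and Theorem~\ref{th:coherence}, because a $\cV^+$-equivalence between local objects is an $\cS$-equivalence.

For the second, every scaled set admits a weak equivalence to some $X^\scl$ with $X$ fibrant in $\cV^+$. So it suffices to treat $X^\scl$. By Theorem~\ref{th:1}, the hom-objects of $R\C(X)$ are equivalent to the mapping objects of $X$. Hence $R\C(X)$ is a fibrant replacement in $\cV\Cat$ for $\C(X^\scl)=\C(X)$. The derived unit is therefore $\eta^\scl$. It is a weak equivalence by Theorem~\ref{th:coherence} and Proposition~\ref{pr:scaled}.
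\end{proof}

Taking $\cV=\cS_n$ proves Theorem~\ref{th:3}. Taking $\cV=\cS$ compares Verity's Gray-categories with replete complicial sets. We also recover the following.

\begin{cor}[Loubaton \cite{Lo}]\label{co:model}
For finite $n$, the model category $\cS_n$ presents the $\infty$-category of $(\infty,n)$-categories.
\end{cor}

\begin{proof}
The fibrant objects of $\cS_0$ are the maximally stratified Kan complexes, so $\cS_0$ presents spaces. We use Haugseng's rectification theorem \cite{Ha}: if $\cV$ is a left proper, tractable, biclosed monoidal model category satisfying the monoid axiom, then $\cV$-categories present the $\infty$-categories enriched in the underlying monoidal $\infty$-category of $\cV$. Its hypotheses hold for $\cS_n$, in which every object is cofibrant. Now use Theorem~\ref{th:3} and induct on $n$.
\end{proof}

\section{Postponed proofs}\label{se:left}

We now prove Propositions~\ref{pr:plus} and~\ref{pr:nerve}, in that order. Both use the following way of cutting a flag in two.

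Let $S$ be a flag. Suppose its block $I_k$ is the union of nonempty sets $I^-$ and $I^+$, with every element of $I^-$ below every element of $I^+$. Insert the set $S'=S_{k-1}\cup I^+$ between $S_{k-1}$ and $S_k$, and call the resulting flag $\widetilde S$. Then $d_k\widetilde S=S$. Put
\[ S^-=d_{k-1}\widetilde S,\qquad S^+=d_{k+1}\widetilde S. \]
Thus $S^-$ is obtained by moving $I^+$ into the previous block, or into $S_0$ if $k=1$. Likewise $S^+$ is obtained by moving $I^-$ into the next block, or discarding it if $k=r$.

\begin{lemma}\label{le:split}
\begin{enumerate}
\item[(a)] Every face of $\widetilde S$ containing $S_{k-1},S',S_k$ is null.
\item[(b)] The transversals of $S^\pm$ are the transversals $u$ of $S$ with $u_k\in I^\pm$.
\item[(c)] Every nondegenerate atom of $S^\pm$ is an atom of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
An increasing sequence cannot use an element of $I^+$ followed by one of $I^-$. This gives (a) and (b). For the same reason, at most one of the inequalities
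\[ \max S_{k-1}^{<q}\le\max (S')^{<q}\le\max S_k^{<q} \]
is strict. If the atom of $S^-$ at $q$ is nondegenerate, then the second is strict. So the first is an equality, and this atom is the atom of $S$ at $q$. The case of $S^+$ is symmetric.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:plus}]
Let $f\colon\C(X)(a,b)\to Y$ be a map to a complicial set, and let $S$ be a flag in a necklace $T\to X$ whose atoms are thin in $X$. By Lemma~\ref{le:basic}(a) it suffices to show that $f(S)$ is thin.

A null flag restricts to a null flag in each bead, so it is thin in $\C(X)$. Hence for any splitting of $S$ the simplex $f(\widetilde S)$ is $k$-admissible. So $f(S)$ is thin provided $f(S^-)$ and $f(S^+)$ are. The atoms of $S^\pm$ are again thin, by Lemma~\ref{le:split}(c).

We induct on the number of transversals. If there are none, $S$ is null. If there are two that differ in place $k$, split $I_k$ between their $k$-th terms. Both $S^-$ and $S^+$ then have fewer transversals.

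Suppose there is exactly one transversal $u$. We use a second induction, on the weight
\[ \sum_{k=1}^r\Bigl(k\,\bigl|\{v\in I_k: v>u_k\}\bigr|+(r+1-k)\,\bigl|\{v\in I_k:v<u_k\}\bigr|\Bigr). \]
If some $I_k$ contains an element other than $u_k$, split it immediately above or immediately below $u_k$. One of $S^\pm$ is null. The other has the single transversal $u$ and smaller weight.

We are left with the case $I_k=\{u_k\}$ for all $k$. If an element of $S_0$ lies between $u_1$ and $u_r$, then $S$ is a composite of two degenerate flags, so it is thin. Otherwise let $v<v'$ be the consecutive elements of $S_0$ that enclose $u$. Then $S$ is a composite of constant flags and the principal flag of $(v,u_1,\dots,u_r,v')$. This simplex is the atom of $S$ at $v'$, so it is thin. Hence $S$ is thin in $\C(X)$.
\end{proof}

\begin{lemma}\label{le:box}
Let $0<k<m$. Let $A$ be $\Delta^m_k$, or, if $m\ge3$, one of $(\Delta^m_k)'$ and $(\Delta^m_k)''$. Let $\Lambda\subseteq A$ be the regular $k$-horn. Then
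\[ H=\C^+(\Lambda)(0,m)\longrightarrow\C^+(A)(0,m) \]
is anodyne.
\end{lemma}

\begin{proof}
The inclusion is regular. The flags outside $H$ are those with $S_0=\{0,m\}$ and $S_r\cup\{k\}=[m]$. Listing blocks, we identify the nondegenerate ones with the ordered partitions of $I=[1,m-1]$ or of $I\setminus\{k\}$. Inner faces remove a bar between two blocks. Outer faces lie in $H$, except when they discard a last block $\{k\}$.

For $k\le s\le m-1$, let $a_s$ be the partition of $I$ into singletons in increasing order, except that $k$ is moved to just after $s$. Thus $a_k$ is the principal flag. Let $b_{s+1}$ be the face of $a_s$ that omits the first set containing $k$. For $s<m-1$ this merges $k$ with the next block, and for $s=m-1$ it discards $k$. Call these partitions \emph{special}. A nondegenerate flag with a special face is itself special.

\emph{The other partitions.} Associate a word to each partition by writing each block in decreasing order. The only partitions with increasing words are $a_k$ and $b_m$. For $s>k$, the partitions with the same word as $a_s$ are $a_s$ and $b_s$. So we can pair the non-special partitions by inserting or removing a bar at the first descent of the word. The parent is the one with the bar.

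The parent is a splitting of the child, so (P1) and (P2) follow from Lemma~\ref{le:split}. Rank the partitions of $I\setminus\{k\}$ before those of $I$. Within each class, rank by decreasing number of inversions of the word, and then by dimension. Removing a different bar at a descent gives a parent of lower dimension with the same word. Removing a bar at an ascent increases the number of inversions. This proves (P3).

\emph{The special partitions.} Rank these last, pairing the parent $a_s$ with the child $b_{s+1}$ in order of increasing $s$. The only other special face of $a_s$ is $b_s$, for $s>k$, so (P3) holds.

For (P1), let $U$ be the first set of $a_s$ containing $k$. Take a face that contains $U$ and its neighbors, and a nondegenerate atom of this face, say at $q$. The set before $U$ is $U\setminus\{k\}$, so the atom has consecutive vertices $k-1$ and $k$. If $k+1\in U$, this forces $q=k+1$. If not, then $s=k<m-1$, the next set is $U\cup\{k+1\}$, and the next vertex of the atom is $k+1$. In either case the atom contains $k-1,k,k+1$, so it is thin.

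For (P2), note that when $m\ge3$ the last atom of $b_{s+1}$ is the face $d_k$ of $A$. So $b_{s+1}$ is not thin unless $A=(\Delta^m_k)''$. In that case all $(m-1)$-simplices of $A$ are thin, and hence so are all $(m-2)$-flags. When $m=2$ the child is a vertex.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:nerve}]
We show that $N(p)$ has the right lifting property for the elementary anodyne maps. Applying this also with a terminal target shows that the nerves are complicial. By Proposition~\ref{pr:plus} we may use $\C^+$ in place of $\C$.

For horns of dimension $1$, lift the class of the given edge along $W\to W'$. Then correct the representative by lifting a thin edge along the fibration of hom-objects. The thinness extensions of dimension $2$ follow from the two-out-of-three property of $W$.

\emph{Inner indices.} The categories $\C^+(\Lambda^m_k)$ and $\C^+(\Delta^m_k)$ differ only in the hom-object from $0$ to $m$. All nontrivial composites in that hom-object come from the horn. So Lemma~\ref{le:box} fills the horn. For $m\ge3$, the objects $(\Delta^m_k)'$ and $(\Delta^m_k)''$ have the same horn. By the lemma and two-out-of-three, the entire inclusion
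\[ \C^+((\Delta^m_k)')(0,m)\to\C^+((\Delta^m_k)'')(0,m) \]
is acyclic. This gives the thinness extension.

\emph{Outer indices.} Let $k=0$ and $m\ge2$. Put
\[ P=\C^+(\Delta^{m-1})(0,m-1),\qquad\partial P=\C^+(\partial\Delta^{m-1})(0,m-1). \]
A simplex of $\Delta^m_0$ is thin exactly when it becomes degenerate after identifying $0$ with $1$. So Lemma~\ref{le:atoms} gives
\[ \C^+(\Delta^m_0)(0,m)\cong\Delta^1_t\times P, \]
where the first coordinate records whether a path contains $1$. The end $\{0\}\times P$ comes from the face $d_1$. The end $\{1\}\times P$ comes from the face $d_0$, composed with the edge $01$. The rigidification of the horn differs from that of the simplex in two hom-objects. It has $\partial P$ in place of $P$ from $1$ to $m$, and it has $(\Delta^1_t\times\partial P)\cup(\{0\}\times P)$ from $0$ to $m$.

Given a horn $x$ in $N(D,W)$, put $U=D(x_1,x_m)$ and $V=D(x_0,x_m)$. Composition with the edge $x_0\to x_1$ is a weak equivalence $U\to V$. Let
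\[ M=U\times_VV^{\Delta^1_t}, \]
formed using evaluation at $1$. Then evaluation at $0$ is an acyclic fibration $M\to V$. Use primes for the corresponding objects for $D'$. Our lifting problem is equivalent to one for $\partial P\to P$ against
\[ M\to V\times_{V'}M'. \]
This map is a weak equivalence by two-out-of-three. It is also a fibration. Indeed, it is a pullback of the fibration
\[ V^{\Delta^1_t}\to V^{\partial\Delta^1}\times_{(V')^{\partial\Delta^1}}(V')^{\Delta^1_t} \]
followed by a pullback of $U\to U'$. So the lift exists.

Now let $x$ be a $0$-admissible simplex with $m\ge3$. The product decomposition gives a homotopy in $V$ from the principal flag of $d_1x$ to the image under $U\to V$ of the principal flag of $d_0x$. By Lemma~\ref{le:basic}(b), if $d_1x$ is thin then so is $d_0x$. This gives the thinness extension.

For $k=m$ the argument is the same. One identifies $m-1$ with $m$, uses the coordinate recording whether a path contains $m-1$, and composes with the last edge.
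\end{proof}

\end{document}
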